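\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Partial data for semilinear elliptic equations]{An elementary proof of
partial data uniqueness and simultaneous recovery for semilinear elliptic
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
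We give a short proof of a theorem of Lassas, Liimatainen, Lin and Salo: if
$a(x,0)=\p_za(x,0)=0$, then measurements for the equation $\Delta u+a(x,u)=0$
on any open piece of the boundary determine both the domain and the Taylor
series of $a(x,z)$ at $z=0$. The original proof quotes the completeness of
products of harmonic functions with partial data, which was established by
methods of analytic microlocal analysis. We prove this completeness directly,
from the maximum principle and an elementary fact about Laplace transforms in
one real variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main results of Lassas, Liimatainen,
Lin and Salo \cite{LLLS} on partial data inverse problems for the equation
\[
\Delta u+a(x,u)=0\quad\text{in }\Omega\subset\R^n,\qquad n\geq2.
\]
These problems reduce to showing that a function orthogonal to all products of
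certain harmonic functions is zero. We observe that, for a suitable choice of
harmonic functions, the orthogonality gives an exponential bound for a one
dimensional Laplace transform on the positive real axis, and that this bound is
all one needs.

The classical approach to semilinear inverse problems is to linearize the
boundary measurements once and to apply the linear theory \cite{Is93,IS94}.
Feizmohammadi and Oksanen \cite{FO20} and Lassas, Liimatainen, Lin and Salo
\cite{LLLSa} showed that linearizations of higher order can solve problems whose
linear versions were out of reach. Their method was carried over to partial data
in \cite{LLLS} and, independently, by Krupchyk and Uhlmann \cite{KU20}.

The difficult step in both \cite{LLLS} and \cite{KU20} is a quoted theorem of
Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}: products of two
harmonic functions vanishing on a given closed proper subset of $\p\Omega$ span
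a dense subspace of $L^1(\Omega)$. It is proved there with the Segal--Bargmann
transform and a variant of Kashiwara's watermelon theorem. The extensions to
analytic backgrounds by Sj\"ostrand and Uhlmann \cite{SjU16} and by Busch,
Liimatainen and Uhlmann \cite{BLU26} also use analytic microlocal analysis. For
full data, short proofs of completeness go back to Calder\'on \cite{Ca80}; see
also \cite{LS24}. A solution of the smooth anisotropic Calder\'on problem with
partial data has been announced for $n\geq3$ in \cite{OA26}. As noted in
\cite{BLU26}, its method does not appear to give completeness of products, and
we make no use of it.

We now fix the setting. A \emph{smooth domain} is a bounded connected open
subset of $\R^n$, $n\geq2$, with $C^\infty$ boundary. Let $\Omega$ be a smooth
domain, let $\Gamma\subset\p\Omega$ be nonempty and open, and consider
\begin{equation}\label{eq:bvp}
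\begin{cases}
\Delta u+a(x,u)=0&\text{in }\Omega,\\
u=f&\text{on }\Gamma,\\
u=0&\text{on }\p\Omega\setminus\Gamma.
\end{cases}
\end{equation}
The function $a\in C^\infty(\ol\Omega\times\R)$ is real valued, and it satisfies
\begin{equation}\label{eq:A}
a(x,0)=0,\qquad \Delta+\p_za(x,0)\text{ has trivial Dirichlet kernel in }\Omega,
\end{equation}
or the more restrictive condition
\begin{equation}\label{eq:B}
a(x,0)=\p_za(x,0)=0.
\end{equation}
Fix a noninteger $s>1$. For small $f\in C^s_c(\Gamma)$ the problem
\eqref{eq:bvp} has exactly one small solution (see Section \ref{sec:full}), and
the Dirichlet-to-Neumann map is
\[
\Lambda_a^{\Omega,\Gamma}(f)=\p_\nu u|_\Gamma .
\]
We call two such maps equal if they agree for all sufficiently small $f$. Only
smooth $f$ will be used.

We begin with the full data result \cite[Theorem 1.1]{LLLS}, which is also in
\cite{FO20}.

\begin{thm}[Full data]\label{thm:full}
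Let $a_1,a_2$ satisfy \eqref{eq:A} in a smooth domain $\Omega$. If
$\Lambda_{a_1}^{\Omega,\p\Omega}=\Lambda_{a_2}^{\Omega,\p\Omega}$, then
$\p_z^ka_1(\cdot,0)=\p_z^ka_2(\cdot,0)$ in $\Omega$ for all $k\geq1$.
\end{thm}

This statement includes the linear Calder\'on problem. Like \cite{LLLS}, we quote
the linear theory \cite{SyU87,Bu08} to prove it, and we shorten only the
nonlinear part of the argument. The remaining results do not depend on that
theory.

The main theorem is \cite[Theorem 1.3]{LLLS}, in which the inaccessible part of
the boundary is unknown as well. As in \cite{LLLS}, it is understood that the
two domains lie on the same side of $\Gamma$, so that $\nu$ has one meaning.
(Mirror images in a flat $\Gamma$ could not be distinguished otherwise.)

\begin{thm}[Unknown boundary and nonlinearity]\label{thm:main}
Let $\Omega_1,\Omega_2\subset\R^n$, $n\geq2$, be smooth domains, and let
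$\Gamma\neq\emptyset$ be an open subset of each of $\p\Omega_1$ and
$\p\Omega_2$. Let $a_j\in C^\infty(\ol\Omega_j\times\R)$ satisfy \eqref{eq:B}. If
$\Lambda_{a_1}^{\Omega_1,\Gamma}=\Lambda_{a_2}^{\Omega_2,\Gamma}$, then
\[
\Omega_1=\Omega_2\qquad\text{and}\qquad
\p_z^ka_1(\cdot,0)=\p_z^ka_2(\cdot,0)\quad\text{for all }k\geq2.
\]
\end{thm}

For a known domain this is the partial data result of \cite{KU20,LLLS}. The
inverse obstacle problem is another special case.

\begin{cor}[Unknown cavity and nonlinearity]\label{cor:cavity}
Let $\Omega$ be a smooth domain and let $\Gamma\subset\p\Omega$ be nonempty and
open. For $j=1,2$, let $D_j\subset\subset\Omega$ be an open set with $C^\infty$
boundary such that $\Omega_j=\Omega\setminus\ol{D_j}$ is connected, and let
$a_j\in C^\infty(\ol\Omega_j\times\R)$ satisfy \eqref{eq:B}. If
$\Lambda_{a_1}^{\Omega_1,\Gamma}=\Lambda_{a_2}^{\Omega_2,\Gamma}$, then $D_1=D_2$
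and $\p_z^ka_1(\cdot,0)=\p_z^ka_2(\cdot,0)$ for all $k\geq2$.
\end{cor}

Taking $\Gamma=\p\Omega$ gives \cite[Theorem 1.2]{LLLS}. Cavities with partial
data are also treated in \cite{KU20b}.

Our proof of Theorem \ref{thm:main} quotes no result on inverse problems. It uses
the standard theory of the Dirichlet problem, basic properties of harmonic
functions and the injectivity of the Fourier transform. It is simpler than the
proof in \cite{LLLS,DKSU} in three respects.
\begin{enumerate}
\item The Segal--Bargmann transform and the watermelon argument are not needed.
We let the complex frequency run along a half line $\tau e_1+i\xi$, $\tau\geq0$,
with $\xi\perp e_1$ fixed, and conclude by summing an exponential series. This
is the main point, and to our knowledge it is new in this problem.
\item The local and global parts of the completeness proof become one argument
at a point near the support of the unknown function. This removes the Runge
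density lemma and the family of smoothed subdomains along a curve.
\item We look only at the first order at which the nonlinearities differ. This
removes the nested inductions and the need to differentiate the solution map
repeatedly.
\end{enumerate}

\begin{rmk}
Several ingredients are borrowed. The Kelvin transform, the corrected harmonic
exponentials and the continuation in the poles of two Green functions are from
\cite{DKSU}, where the local to global technique is credited to Alessandrini,
Isozaki and Uhlmann. An estimate of the same type as \eqref{eq:laplace} is the
input to the watermelon argument there, and \eqref{eq:zeta} is the splitting used
there for $n=2$, applied in a plane containing $e_1$ and $\xi$. Laplace
transforms also enter the analysis in \cite{SjU16}. Lemma \ref{lem:laplace} is a
form of the classical theorem on bounded moments (see \cite{Mi51}), proved with
Phragm\'en's kernel \cite{Ph04}. Expansion in a single small parameter is a
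familiar tool, see \cite{CF21} and its references. The domain is recovered by the
standard maximum principle argument, as in \cite{LLLS}.
\end{rmk}

Section \ref{sec:full} reduces the recovery of the nonlinearity to completeness
of products and proves Theorem \ref{thm:full}. Section \ref{sec:complete} proves
completeness with partial data, and Section \ref{sec:main} deduces Theorem
\ref{thm:main} and Corollary \ref{cor:cavity}. The lemma on Laplace transforms is
proved in Appendix \ref{sec:appendix}.

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

We allow an arbitrary $\Gamma$ until the end of this section, so that the
argument also applies to partial data. First we recall how small solutions are
constructed. Let $a$ satisfy \eqref{eq:A} and write $a(x,z)=q(x)z+N(x,z)$ with
$q=\p_za(\cdot,0)$. Then $N(x,0)=0$ and
\begin{equation}\label{eq:N}
|N(x,z)-N(x,z')|\leq C(|z|+|z'|)\,|z-z'|,\qquad |z|,|z'|\leq1.
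\end{equation}
Let $T$ be the inverse of $-(\Delta+q)$ with zero Dirichlet condition. It is
bounded from $C(\ol\Omega)$ to $C^1(\ol\Omega)$, by the $W^{2,p}$ estimate with
$p>n$ \cite[Chapter 9]{GiTr}. If $v$ solves $(\Delta+q)v=0$ with the boundary
values in \eqref{eq:bvp}, then \eqref{eq:bvp} reads
\[
u=v+TN(\cdot,u).
\]
By \eqref{eq:N}, for small $v$ the right hand side is a contraction with constant
$1/2$ on a fixed small ball of $C(\ol\Omega)$. Its fixed point is the small
solution. It satisfies $\|u\|_\infty\leq2\|v\|_\infty$, and by elliptic
regularity it is smooth on $\ol\Omega$ if $f$ is smooth. Put
\[
\cS_q=\{v\in C^\infty(\ol\Omega;\R):\ (\Delta+q)v=0,\
v|_{\p\Omega}\in C_c^\infty(\Gamma)\}.
\]
It follows that, for fixed $v\in\cS_q$, the small solution with boundary values
$\eps v|_{\p\Omega}$ satisfies
\begin{equation}\label{eq:first}
u=\eps v+O(\eps^2)\quad\text{in }C^1(\ol\Omega)\text{ as }\eps\to0^+.
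\end{equation}

We say that $\cS_{q_1}\cS_{q_2}$ is \emph{complete} if $b=0$ is the only function
in $C^\infty(\ol\Omega)$ such that $\int_\Omega bv_1v_2\,dx=0$ for all
$v_1\in\cS_{q_1}$ and $v_2\in\cS_{q_2}$.

\begin{lem}\label{lem:reduction}
Let $a_1,a_2$ satisfy \eqref{eq:A} in $\Omega$, and let $q_j=\p_za_j(\cdot,0)$.
If $\Lambda_{a_1}^{\Omega,\Gamma}=\Lambda_{a_2}^{\Omega,\Gamma}$ and
$\cS_{q_1}\cS_{q_2}$ is complete, then $\p_z^ka_1(\cdot,0)=\p_z^ka_2(\cdot,0)$
for all $k\geq1$.
\end{lem}

\begin{proof}
Otherwise there are $m\geq1$ and $b\in C^\infty(\ol\Omega)$, $b\not\equiv0$, with
\[
a_1(x,z)-a_2(x,z)=b(x)z^m+O(|z|^{m+1})
\]
as $z\to0$, uniformly in $x$. Fix $v\in\cS_{q_1}$, and let $u_j$ be the small
solution for $a_j$ with boundary values $\eps v|_{\p\Omega}$. Both $u_j$ are
$O(\eps)$. The difference $w=u_1-u_2$ satisfies $w|_{\p\Omega}=0$ and
$\p_\nu w|_\Gamma=0$. With $N_2=a_2-q_2z$, we get from \eqref{eq:N} and
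\eqref{eq:first} that, uniformly in $\Omega$,
\begin{equation}\label{eq:w}
\begin{split}
-(\Delta+q_2)w&=(a_1-a_2)(x,u_1)+N_2(x,u_1)-N_2(x,u_2)\\
&=\eps^mbv^m+O(\eps^{m+1}+\eps\|w\|_\infty).
\end{split}
\end{equation}
Inverting $\Delta+q_2$ gives $\|w\|_\infty\leq C\eps^m+C\eps\|w\|_\infty$. Hence
$\|w\|_\infty=O(\eps^m)$, and the error in \eqref{eq:w} is $O(\eps^{m+1})$. For
$v_2\in\cS_{q_2}$, Green's formula gives
\[
\int_\Omega v_2(\Delta+q_2)w\,dx=\int_{\p\Omega}v_2\,\p_\nu w\,dS=0 .
\]
We insert \eqref{eq:w}, divide by $\eps^m$ and let $\eps\to0$ to obtain
\[
\int_\Omega bv^mv_2\,dx=0\qquad\text{for all }v\in\cS_{q_1},\ v_2\in\cS_{q_2}.
\]
If $m=1$, this contradicts completeness. If $m\geq2$, replace $v$ by $v+tv_1$
with $v_1\in\cS_{q_1}$ and take the coefficient of $t$. This gives
$\int_\Omega(bv^{m-1})v_1v_2\,dx=0$, so $bv^{m-1}=0$ by completeness. Thus $bv=0$
pointwise for every $v\in\cS_{q_1}$, which again contradicts completeness.
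\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
When $\Gamma=\p\Omega$, the set $\cS_{q_1}\cS_{q_2}$ is complete for all real
$q_1,q_2\in C^\infty(\ol\Omega)$. This is due to \cite{SyU87} for $n\geq3$ and to
\cite{Bu08} for $n=2$; see also \cite{GuTz}. (The complex solutions used there
can be split into real and imaginary parts.) Now apply Lemma
\ref{lem:reduction}.
\end{proof}

\section{Completeness of products with partial data}\label{sec:complete}

We next prove that $\cS_0\cS_0$ is complete for every $\Gamma$. For bounded $b$
the following statement is \cite[Theorem 1.1]{DKSU}.

\begin{prop}\label{prop:complete}
Let $\Omega\subset\R^n$, $n\geq2$, be a smooth domain and let
$\Gamma\subset\p\Omega$ be nonempty and open. If $b\in L^1(\Omega)$ and
$\int_\Omega bv_1v_2\,dx=0$ for all $v_1,v_2\in\cS_0$, then $b=0$.
\end{prop}

\begin{proof}
Suppose that $b\neq0$. Extend $b$ by zero to $\R^n$, and let $K\subset\ol\Omega$
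be its support.

\medskip
{\it Step 1. Enlarging the class of test functions.}
\smallskip

\noindent
Push $\p\Omega$ outward along the normal by a small nonzero bump function
$0\leq\beta\in C_c^\infty(\Gamma)$. This produces a smooth domain
$\tO\supset\Omega$ which contains a ball $B$ disjoint from $\ol\Omega$, and for
which $\p\Omega\cap\tO$ is relatively compact in $\Gamma$. Let $G$ be the
Dirichlet Green function of $-\Delta$ in $\tO$, and let $U$ be the component of
$\tO\setminus K$ containing $B$. The function
\[
F(y,y')=\int_Kb(x)G(x,y)G(x,y')\,dx,\qquad y,y'\in U,
\]
is harmonic in each variable. It vanishes on $B\times B$, because
$G(\cdot,y)|_{\ol\Omega}\in\cS_0$ for $y\in B$. By analytic continuation, first
in $y$ and then in $y'$, it vanishes on $U\times U$.

Call a complex valued function $v$ \emph{admissible} if it is smooth on the
closure of $\tO$, vanishes on $\p\tO$, and $\Delta v$ has compact support in $U$.
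Then $v(x)=-\int_UG(x,y)\Delta v(y)\,dy$. By Fubini's theorem, any two admissible
functions satisfy
\begin{equation}\label{eq:orth}
\int_Kbv_1v_2\,dx
=\int_U\int_UF(y,y')\,\Delta v_1(y)\,\Delta v_2(y')\,dy\,dy'=0 .
\end{equation}

\medskip
{\it Step 2. Exponential solutions.}
\smallskip

\noindent
Since $K$ meets the connected set $\tO$, the set $U$ has a boundary point in
$\tO$, and this point belongs to $K$. Nearby points of $U$ are closer to $K$ than
to $\p\tO$. We take one of them as the origin, so that
\[
0<r:=\dist(0,K)<R:=\dist(0,\p\tO),
\]
and we rotate the coordinates so that $re_1\in K$. Note that
$\{|x|<r\}\subset U$.

Write $x^*=x/|x|^2$. If $\zeta\in\C^n$ and $\zeta\cdot\zeta=0$, then
\[
E_\zeta(x)=|x|^{2-n}e^{\zeta\cdot x^*}
\]
is harmonic in $\R^n\setminus\{0\}$, being the Kelvin transform of
$e^{\zeta\cdot x}$. Let $h_\zeta$ be the harmonic function in $\tO$ that equals
$E_\zeta$ on $\p\tO$. Choose $\chi\in C^\infty(\R^n)$ with $\chi=0$ near $0$ and
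$\chi=1$ for $|x|\geq r/2$. Then $\chi E_\zeta-h_\zeta$ is admissible, and it
equals $E_\zeta-h_\zeta$ on $K$. We have $|x|\geq r$ on $K$ and $|x|\geq R$ on
$\p\tO$. Using the maximum principle for $h_\zeta$, we obtain
\begin{equation}\label{eq:bounds}
|E_\zeta|\leq r^{2-n}e^{|\re\zeta|/r},\qquad
|h_\zeta|\leq R^{2-n}e^{|\re\zeta|/R}\qquad\text{on }K.
\end{equation}

\medskip
{\it Step 3. A bound for a Laplace transform.}
\smallskip

\noindent
Fix $\xi\in\R^n$ with $\xi\perp e_1$. Since $n\geq2$, we can write
$\xi=|\xi|\omega$ with a unit vector $\omega\perp e_1$. For $\tau\geq0$ let
\begin{equation}\label{eq:zeta}
\zeta_\pm=\tfrac12(\tau\pm|\xi|)(e_1\pm i\omega).
\end{equation}
These vectors satisfy
\[
\zeta_\pm\cdot\zeta_\pm=0,\qquad \zeta_++\zeta_-=\tau e_1+i\xi,\qquad
|\re\zeta_\pm|\leq\tfrac12(\tau+|\xi|).
\]
Write $E_\pm$ and $h_\pm$ for the corresponding functions. By \eqref{eq:orth} we
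have $\int_Kb(E_+-h_+)(E_--h_-)\,dx=0$, that is,
\[
\int_KbE_+E_-\,dx=\int_Kb\,(E_+h_-+h_+E_--h_+h_-)\,dx .
\]
Each term on the right contains a factor $h_\pm$. By \eqref{eq:bounds}, the
right hand side is therefore at most $C_\xi e^{c\tau}$ in modulus, where $C_\xi$
does not depend on $\tau$ and
\[
c=\frac12\Big(\frac1r+\frac1R\Big)<\frac1r .
\]
On the left we substitute $x=y^*$, $dx=|y|^{-2n}dy$. With
$g(y)=|y|^{-4}b(y^*)$, the result is
\begin{equation}\label{eq:laplace}
\Big|\int_{\R^n}g(y)\,e^{\tau y_1+i\xi\cdot y}\,dy\Big|\leq C_\xi e^{c\tau}
\qquad\text{for all }\tau\geq0,\ \xi\perp e_1 .
\end{equation}
The function $g$ is integrable, and its support is the compact set
$\{x^*:x\in K\}$. By Lemma \ref{lem:laplace}, this support lies in
$\{y_1\leq c\}$. But it contains $(re_1)^*=e_1/r$, and $1/r>c$. This
contradiction proves the proposition.
\end{proof}

\section{Simultaneous recovery of domain and nonlinearity}\label{sec:main}

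One positive harmonic function determines the domain. The two preceding sections
then give the nonlinearity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $f\in C_c^\infty(\Gamma)$ with $f\geq0$ and $f\not\equiv0$. Let $v_j$ be
harmonic in $\Omega_j$, equal to $f$ on $\Gamma$ and to $0$ on
$\p\Omega_j\setminus\Gamma$. The strong maximum principle gives $v_j>0$ in
$\Omega_j$.

\medskip
{\it Step 1. The domain.}
\smallskip

\noindent
Applying \eqref{eq:first} to the data $\eps f$, we see that
$\p_\nu v_1=\p_\nu v_2$ on $\Gamma$. Near a fixed point of $\Gamma$ the two
domains coincide. There $v_1-v_2$ has zero Cauchy data, so its extension by zero
across $\Gamma$ is harmonic and hence vanishes. By analyticity $v_1=v_2$ in some
component $V$ of $\Omega_1\cap\Omega_2$, and by continuity also on $\ol V$.

Suppose that $x\in\p V\cap\Omega_1$. Then $x\in\ol\Omega_2$. We have
$x\notin\Omega_2$ because $V$ is a component of $\Omega_1\cap\Omega_2$, and
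$x\notin\Gamma$ because $\Gamma\subset\p\Omega_1$. Hence
$x\in\p\Omega_2\setminus\Gamma$ and
\[
0<v_1(x)=v_2(x)=0,
\]
which is impossible. So $V$ has no boundary point in the connected set
$\Omega_1$, and $V=\Omega_1$. By symmetry $V=\Omega_2$.

\medskip
{\it Step 2. The nonlinearity.}
\smallskip

\noindent
The two equations are now posed in the same domain, and $q_1=q_2=0$ by
\eqref{eq:B}. Proposition \ref{prop:complete} shows that $\cS_0\cS_0$ is
complete, so the Taylor series agree by Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cavity}]
The sets $\Omega_j=\Omega\setminus\ol{D_j}$ are smooth domains on the same side
of $\Gamma$, and $\Gamma$ is open in $\p\Omega_j=\p\Omega\cup\p D_j$. Theorem
\ref{thm:main} gives $\ol{D_1}=\ol{D_2}$ and the equality of the Taylor series.
Since $D_j$ has smooth boundary, it is the interior of $\ol{D_j}$. Thus
$D_1=D_2$.
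\end{proof}

\appendix
\section{A lemma on Laplace transforms}\label{sec:appendix}

It remains to prove the classical fact used at the end of Section
\ref{sec:complete}. The constants $C_\xi$ may depend on $\xi$ in any way.

\begin{lem}\label{lem:laplace}
Let $g\in L^1(\R^n)$ have compact support and satisfy \eqref{eq:laplace} for some
$c\in\R$. Then $g=0$ almost everywhere in $\{y_1>c\}$.
\end{lem}

\begin{proof}
Fix $\xi\perp e_1$ and $t>c$, and consider
\[
\phi_\tau(y)=1-\exp\big(-e^{\tau(y_1-t)}\big)
=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}\,e^{k\tau(y_1-t)} .
\]
For fixed $\tau>0$ the series converges uniformly on the support of $g$. We
integrate term by term and use \eqref{eq:laplace} with $k\tau$ in place of
$\tau$. This gives
\[
\Big|\int g\,\phi_\tau\,e^{i\xi\cdot y}\,dy\Big|
\leq C_\xi\sum_{k=1}^\infty\frac{e^{-k\tau(t-c)}}{k!}
\leq 2C_\xi e^{-\tau(t-c)} .
\]
We have $0\leq\phi_\tau\leq1$, and as $\tau\to\infty$ the functions $\phi_\tau$
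tend almost everywhere to the indicator function of $\{y_1>t\}$. By dominated
convergence,
\[
\int_{\{y_1>t\}}g(y)\,e^{i\xi\cdot y}\,dy=0\qquad
\text{for all }t>c,\ \xi\perp e_1 .
\]
Hence, for $c<t<t'$, the function $y'\mapsto\int_t^{t'}g(y_1,y')\,dy_1$ in
$L^1(\R^{n-1})$ has zero Fourier transform, and so it vanishes. Thus $g$ has
integral zero over every closed coordinate box in $\{y_1>c\}$, and the claim
follows from Lebesgue's differentiation theorem.
\end{proof}

\end{document}
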